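\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Deterministic diffusion in one-dimensional maps -- Calculation of
diffusion constants from periodic orbits without uniform hyperbolicity
or mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic orbit formula for the diffusion constant is proved for piecewise
smooth one-dimensional maps that lose the memory of their initial density and
have a positive Lyapunov exponent. Critical points, discontinuities and
marginal fixed points are allowed, and neither a symbolic code nor a rate of
mixing is assumed. The formula differs from the usual one by omitting the
weakly unstable orbits, which can be identified from the orbit data alone. It
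is applied to an intermittent map, and to a normally diffusing quadratic map
for which the full periodic orbit sum is shown to diverge.
\end{abstract}

\section{Introduction}

A map with the translational symmetry of a lattice can spread an ensemble of
trajectories like a random walk, although its dynamics contains nothing
random. One-dimensional maps are the standard models of this kind of transport
\cite{GN}, and their diffusion constants can be expressed through the periodic
orbits in a single lattice cell \cite{Art,CEG}. Weibert, Main and Wunner
\cite{WMW} proposed to evaluate this relation by harmonic inversion of a
periodic orbit signal. Their procedure needs only the length, the lattice
translation and the stability of each orbit. They tested it numerically on one
family of maps and expected it to work for all chaotic maps.

The known proofs of such relations cover much less. They apply to uniformly
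expanding maps \cite{BK}, with super-exponential convergence for analytic
Markov maps \cite{JPV}. The work closest to ours is that of Keller and Nowicki
\cite{KN}, who obtained a central limit theorem for the periodic orbits of
unimodal maps with negative Schwarzian derivative under the Collet--Eckmann
condition. These proofs rest on a spectral gap, as do the certified transfer
operator computations of \cite{Wor,LNG}. Without a gap, periodic orbit sums
have been controlled on the level of exponential growth rates and limiting
measures \cite{GW,Bur,PR}, in \cite{GW,Bur} with a lower bound on the
instability of the orbits. To read off a diffusion constant, however, one needs
the distribution of the orbits on the scale of the square root of their length.

In this paper we determine this distribution for a general class of chaotic
maps. We show that the full signal can fail, and that it yields the diffusion
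constant once the orbits with small Lyapunov exponent are removed. We assume no
spectral gap, no rate of mixing, no Markov partition, no sign of the Schwarzian
derivative and no growth condition along critical orbits. To our knowledge, no
periodic orbit formula for diffusion has been proved in this generality.

We first describe the maps. Let $\hat f(x+1)=\hat f(x)+1$. On the cell
$I=[-1/2,1/2]$ write $\hat f=f+\sigma$, where $f(x)\in I$ is the reduced map
and $\sigma(x)\in\mathbb Z$ is the jump. Antisymmetry is not required. Let
$S\subset I$ be a finite set containing $\pm1/2$, such that $\sigma$ is
constant on each of the $B$ components of $I\setminus S$, which we call
branches. We put
\[
 d(x)=\operatorname{dist}(x,S),\qquad x_j=f^j(x),\qquad
 \sigma_n(x)=\sum_{j<n}\sigma(x_j).
\]
Let $S_n$ be the set of points with $x_j\in S$ for some $0\le j<n$. The
components of $I\setminus S_n$ are the $n$-branches. Lebesgue measure on $I$ is
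denoted by $m$, the average over $m$ by $\langle\cdot\rangle$, and the
Perron--Frobenius operator of $f$ by $\cL$. We use three conditions.

\begin{itemize}
\item[(H1)] On each branch $f$ is $C^2$, $f'\ne0$ and $|f''/f'|\le A/d$, with a
constant $A\ge1$. At each end $s$ of each branch,
$|f'(x)|\sim a|x-s|^{\gamma-1}$, where $a,\gamma>0$ depend on the end. The
exponents $\gamma$ are either all $\ge1$ or all $\le1$.
\item[(H2)] No $n$-branch contains an interval of positive length that $f^n$
maps into itself.
\item[(H3)] There is a probability measure $\mu=\rho\,m$ such that
$\|\cL^nu-\rho\|_{L^1}\to0$ for every probability density $u$. Moreover,
$\int|\ln d|\,d\mu<\infty$ and $\chi=\int\ln|f'|\,d\mu>0$.
\end{itemize}

Condition (H1) admits discontinuities and marginal fixed points, together with
either non-flat critical points or power-law singularities of the derivative.
Condition (H3) is our definition of a chaotic map. Its first part says that $f$
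has an invariant density and is exact with respect to $m$ \cite{Lin}. The
integrability of $\ln d$ holds whenever $\rho\in L^p$ for some $p>1$. Condition
(H3) implies (H2), because two densities with disjoint supports in an interval
violating (H2) would have disjoint supports at all multiples of the time $n$.

The diffusion is called \emph{normal}, with drift $v$ and diffusion constant
$D\ge0$, if $(\sigma_n-vn)/\sqrt n$ converges in law under $m$ to a centred
Gaussian of variance $2D$, and
\begin{equation}\label{defD}
 D=\lim_{n\to\infty}\frac1{2n}\big\langle(\sigma_n-vn)^2\big\rangle .
\end{equation}

For a fixed point $x$ of $f^n$, let $\Lambda=(f^n)'(x)$ be its stability. The
finitely many cycles that meet $S$ are ignored. Let $\cP_n=\cP_n(\delta)$ be
the set of fixed points of $f^n$ with $|\Lambda|\ge e^{\delta n}$, and define
\begin{equation}\label{signal}
 C_\delta(n,\beta)=\sum_{x\in\cP_n}\frac{e^{\beta\sigma_n(x)}}{|1-\Lambda|},
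 \qquad
 D_n(\delta)=\frac1{2n}\min_{a\in\mathbb R}
 \sum_{x\in\cP_n}\frac{(\sigma_n(x)-a)^2}{|1-\Lambda|}.
\end{equation}
Without the cutoff, $C_\delta(n,\beta)$ is, up to a factor $-i$, the amplitude
at length $n$ of the signal of \cite{WMW}. The minimum is attained at the
weighted mean of $\sigma_n$, which vanishes for antisymmetric maps.

\begin{theorem}\label{main}
Assume (H1), (H3) and normal diffusion, and let $0<\delta<\chi$. Then
\begin{equation}\label{result}
 D=\lim_{n\to\infty}D_n(\delta),\qquad
 C_\delta(n,\beta)=e^{\,n(v\beta+D\beta^2)}+o(1),
\end{equation}
uniformly for imaginary $\beta$ with $|\beta|\le T/\sqrt n$, for any fixed $T$.
Furthermore, the numbers $\chi_n=\sup\{\delta>0: C_\delta(n,0)\ge1/2\}$ converge
to $\chi$, and $D_n(\chi_n/2)\to D$.
\end{theorem}

In this range of $\beta$ the signal thus reduces to one frequency of unit
amplitude, related to $D$ as in \cite{WMW}. At $\beta=0$ this is the sum rule
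of Hannay and Ozorio de Almeida \cite{HO}. The last statement gives a rule
without parameters. One lists the fixed points of $f^n$ by decreasing
$|\Lambda|$, notes the value $\Lambda_*$ at which the accumulated weight
reaches $1/2$, and keeps the points with $|\Lambda|\ge|\Lambda_*|^{1/2}$.

Theorem~\ref{main} follows from two comparisons between periodic orbits and
typical trajectories. The first needs no invariant density. The second
transfers limit laws of any kind, Gaussian or not.

\begin{theorem}\label{dom}
Assume (H1) and (H2), and let $\delta>0$. There is a constant $A_0$ such that,
for all large $n$ and all $g:\mathbb Z\to[0,\infty)$,
\[
 \sum_{x\in\cP_n}\frac{g(\sigma_n(x))}{|1-\Lambda|}
 \le A_0\langle g(\sigma_n)\rangle
 +2e^{-\delta n/2}\max_{|j|\le n\max|\sigma|}g(j).
\]
\end{theorem}

\begin{theorem}\label{law}
Assume (H1) and (H3), and let $0<\delta<\chi$. For every bounded Lipschitz
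function $h$ and all real sequences $a_n$ and $b_n\to\infty$,
\[
 \sum_{x\in\cP_n}\frac1{|1-\Lambda|}\,
 h\Big(\frac{\sigma_n(x)-a_n}{b_n}\Big)
 -\Big\langle h\Big(\frac{\sigma_n-a_n}{b_n}\Big)\Big\rangle\longrightarrow0 .
\]
\end{theorem}

\section{Periodic orbit signals for chaotic maps}

We identify the weight of a periodic point with the measure of a set of nearby
trajectories, as in Margulis' method of counting closed orbits \cite{Mar}. This
requires the inverse of $f^n$ along the orbit to exist, with small distortion,
on an interval of definite size. The main task is to deduce this property from
the stability alone. Until Theorem~\ref{dom} is proved, we assume only (H1) and
(H2). Then there are at most $B^n$ $n$-branches. Each contains at most one
fixed point of $f^n$, since two would bound an invariant interval.

Distortion is measured by the sums
\[
 V_n(x)=\sum_{j<n}\frac{|(f^j)'(x)|}{d(x_j)},\qquad
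 U_n(x)=\frac{V_n(x)}{|(f^n)'(x)|},
\]
of the kind used by Tsujii \cite{Tsu}. They satisfy
\begin{equation}\label{cocycle}
 V_{n+l}(x)=V_n(x)+|(f^n)'(x)|\,V_l(x_n).
\end{equation}
We put $t_0=1/(20A)$. The first lemma is standard.

\begin{lemma}\label{dist}
Let $x\notin S_n$ and $0<t\le t_0$. The interval
$Q=\{y:|y-x|\le t/V_n(x)\}$ lies in an $n$-branch, and for $y\in Q$ and
$1\le j\le n$,
\[
 \left|\ln\frac{(f^j)'(y)}{(f^j)'(x)}\right|\le4At\le\frac15,\qquad
 \frac12\le\frac{U_j(y)}{U_j(x)}\le2 .
\]
If $U_n(x)\le K$ and $t=2Kr$, then $f^n(Q)\supset[x_n-r,x_n+r]$.
\end{lemma}

\begin{proof}
The numbers $p_j=|(f^j)'(x)|/(d(x_j)V_n(x))$, $j<n$, add up to one. Suppose
that the derivative bound holds on $Q$ for some $j<n$, as it does trivially for
$j=0$. Then $|y_j-x_j|\le2tp_jd(x_j)\le d(x_j)/10$. Hence $f^j(Q)$ lies in a
branch, and (H1) gives $|\ln(f'(y_j)/f'(x_j))|\le4Atp_j$. Summation completes
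the induction. Each term of $U_j$ changes by a factor between $e^{-2/5}/1.1$
and $e^{2/5}/0.9$. Finally, $f^n(Q)$ extends by at least
$e^{-1/5}t/U_n(x)\ge r$ to each side of $x_n$.
\end{proof}

\begin{lemma}\label{local}
There is $\Gamma\ge1$ such that for every $L$ there is a constant $R_L$ with
\[
 V_L(x)\le\frac{2\Gamma L}{\operatorname{dist}(x,S_L)}+R_L .
\]
\end{lemma}

\begin{proof}
Let $x$ tend to $s\in S_L$ from one side. Then $x_j$ tends to a point $s_j$
from one side. Let $\gamma_j$ be the exponent of $f$ there, with $\gamma_j=1$
if $s_j\notin S$. By (H1),
\[
 \frac{|x-s|\,|(f^j)'(x)|}{|x_j-s_j|}
 =\prod_{i<j}\frac{|x_i-s_i|\,|f'(x_i)|}{|x_{i+1}-s_{i+1}|}
 \longrightarrow\prod_{i<j}\gamma_i .
\]
An end of a branch with $\gamma>1$ cannot occur twice in this sequence.
Otherwise, all exponents being $\ge1$, an iterate of $f$ would map a one-sided
neighbourhood of that end into itself, contrary to (H2). The limit is therefore
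at most the product $\Gamma$ of all exponents exceeding one, with $\Gamma=1$ if
there are none. Since $d(x_j)\ge|x_j-s_j|$ for $x$ near $s$, we obtain
$V_L(x)\le2\Gamma L/|x-s|$ there. Outside a neighbourhood of $S_L$ the function
$V_L$ is bounded.
\end{proof}

The next lemma says that trajectories along which $U_j$ is nearly always large
have few itineraries. It is in the spirit of the entropy estimates of Hofbauer
\cite{Hof} and Yomdin \cite{Yom}. We write $\eta_L$ for the smallest distance
between two points of $S_L$.

\begin{lemma}\label{count}
For all $\epsilon,M>0$ there are $K,\kappa>0$ such that, for large $n$, the
points $x\notin S_n$ with
\[
 V_n(x)\le e^{Mn},\qquad \#\{1\le j\le n:U_j(x)\le K\}\le\kappa n
\]
lie in at most $e^{\epsilon n}$ $n$-branches.
\end{lemma}

\begin{proof}
Fix $L$ and put $r=\lfloor n/L\rfloor$. For such a point $x$ and
$1\le i\le r$, define the integer $k_i$ by
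$2^{k_i-1}<V_{iL}(x)/t_0\le2^{k_i}$. Let $Q_i$ be the dyadic interval of length
$2^{-k_i}$ that contains $x$. Mark the index $i$ if $U_{iL}(x)\le K$. The
sequence $(k_i)$ together with the marks is called the type of $x$. For large
$n$ we have $0\le k_1\le\dots\le k_r\le2Mn\le4MLr$, so there are at most
$[2e(1+4ML)]^r$ types.

Fix the type and $Q_i$. We count the possibilities for $Q_{i+1}\subset Q_i$.
Write $F=f^{iL}$, $y=F(x)$, $k=k_i$ and $k'=k_{i+1}$. By Lemma~\ref{dist}, $F$
is monotone on $Q_i$, and $|F'|$ varies there by a factor less than $2$. If
$k'\le k+2$, there are at most four possibilities. Otherwise
$V_{(i+1)L}(x)\ge4V_{iL}(x)$, and (\ref{cocycle}) gives
\begin{equation}\label{refine}
 |F'(x)|V_L(y)\ge t_02^{k'-2},\qquad V_L(y)\ge3U_{iL}(x).
\end{equation}

If $V_L(y)>2R_L$, then by Lemma~\ref{local} some $s\in S_L$ satisfies
\begin{equation}\label{near}
 |y-s|\le\frac{4\Gamma L}{V_L(y)}\le\frac{16\Gamma L}{t_0}\,|F'(x)|\,2^{-k'} .
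\end{equation}
For a given $s$, the points $x\in Q_i$ satisfying (\ref{near}) form a set of
diameter at most $64\Gamma L2^{-k'}/t_0$. This leaves at most $A_1L$
possibilities for $Q_{i+1}$, where $A_1=66\Gamma/t_0$. If instead
$V_L(y)\le2R_L$, we use $|F'(x)|2^{-k}\le2|F(Q_i)|\le2$ and (\ref{refine}) to
get $2^{k'-k}\le16R_L/t_0$. In all cases the number of possibilities is bounded
by a constant $R_L'\ge1$ that does not depend on $K$. The same two
alternatives, with $F$ the identity, give such a bound for $Q_1$.

Now let $i$ be unmarked, and take $K>\max\{R_L,(4\Gamma L+1)/\eta_L\}$. If
$k'>k+2$, then $V_L(y)>3K$, so (\ref{near}) holds and $|y-s|\le2\Gamma L/K$.
Also $|F(Q_i)|\le2t_0/U_{iL}(x)\le1/K$. Hence only one point $s$ can occur. An
unmarked index therefore allows at most $A_1L$ possibilities.

Each $Q_r$ lies in one $rL$-branch and meets at most $B^L$ $n$-branches. The
number of $n$-branches in question is thus at most
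\[
 [2e(1+4ML)A_1L]^{n/L}\,(R_L')^{\kappa n+1}B^L .
\]
Choose $L$ large, then $K$ as above, and then $\kappa$ small.
\end{proof}

We now turn to periodic orbits. On $\cP_n$ the weights $1/|1-\Lambda|$ and
$1/|\Lambda|$ differ by a factor $1+O(e^{-\delta n})$. We work with the
$f$-invariant measure $\omega_n$ that gives each $x\in\cP_n$ the weight
$1/|\Lambda|$. With $x_{-i}$ denoting the predecessors of $x$ on its cycle, put
\[
 W(x)=\sum_{i\ge1}\frac1{d(x_{-i})\,|(f^i)'(x_{-i})|}
 =\frac{U_n(x)}{1-|\Lambda|^{-1}},\qquad
 G_K=\{x\in\cP_n:W(x)\le K\}.
\]
For $j\ge1$ the sum $U_j(x)$ contains the term $1/(d(x)|(f^j)'(x)|)$, so
\begin{equation}\label{WU}
 W(x_j)=U_j(x)+\frac{W(x)}{|(f^j)'(x)|}\le\big(1+d(x)W(x)\big)\,U_j(x).
\end{equation}

\begin{lemma}\label{good}
There are $K_0,\kappa>0$ such that, for large $n$, the points $x\in\cP_n$ for
which fewer than $\kappa n$ of $x_1,\dots,x_n$ lie in $G_{K_0}$ have
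$\omega_n$-measure at most $e^{-\delta n/2}$.
\end{lemma}

\begin{proof}
Put $M_1=\ln B+\delta$. The points with $|\Lambda|>e^{M_1n}$ have total weight
at most $e^{-\delta n}$, and we discard them. Let $\lambda=\max(1,|f'|)$. By
(H1), $|f'|$ is bounded either above or away from zero. Hence the remaining
points satisfy $\prod_{j<n}\lambda(x_j)\le e^{M_2n}$ with a constant $M_2$.
There is also a constant $A_2\ge1$ such that
\begin{equation}\label{lip}
 |f(y)-f(y')|\le A_2\lambda(y)\lambda(y')\,|y-y'|
\end{equation}
for $y,y'$ in the same branch. This is clear if $f'$ is bounded. Otherwise
$|f'|$ is comparable on each branch to a convex function, namely the sum of the
power laws at its two ends. Put $M_3=2M_2+\ln A_2+1$.

The equality in (\ref{WU}) with $j=1$, multiplied around the cycle, gives
\[
 \prod_{j<n}\Big(1+\frac1{d(x_j)W(x_j)}\Big)=|\Lambda|\ge e^{\delta n}.
\]
Each orbit therefore contains a point $x$ with $d(x)W(x)\le1/\delta$. We count
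these points in two cases.

Suppose first that $d(x)\ge e^{-M_3n}$. Then
$V_n(x)\le|\Lambda|W(x)\le e^{Mn}$ for large $n$, with $M=M_1+M_3+1$. Take $K$
and $\kappa$ from Lemma~\ref{count} with $\epsilon=\delta/4$, and put
$K_0=(1+1/\delta)K$. By (\ref{WU}), $U_j(x)\le K$ implies $x_j\in G_{K_0}$.
Thus at most $e^{\delta n/4}$ such points $x$ have fewer than $\kappa n$
iterates in $G_{K_0}$.

Suppose next that $|x-s|<e^{-M_3n}$ for some $s\in S$. If two such points
$x,x'$, with the same $s$, lie in the same $j$-branch with $j\le n$, then
(\ref{lip}) gives $|x_j-x_j'|\le2e^{-n}$. For fixed $L$ and large $n$ this is
less than $\eta_L$. The first $iL$ steps of the itinerary, where $iL<n$, then
leave at most two possibilities for the next $L$ steps. So there are at most
$|S|\,2^{\lceil n/L\rceil}$ points of this kind, which is below
$e^{\delta n/4}$ if $L$ is large.

Each point counted accounts for at most $n$ points of weight at most
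$e^{-\delta n}$. The total weight is at most
$e^{-\delta n}+2ne^{-3\delta n/4}$.
\end{proof}

To compare $\omega_n$ with $m$, divide $I$ into $q\ge2K/t_0$ intervals $J$ of
equal length. Let $x\in G_K\cap J$. By Lemma~\ref{dist} with $r=1/q$, the local
inverse $\phi_x$ of $f^n$ that fixes $x$ is defined on $J$. The set
$E_x=\phi_x(J)$ satisfies
\begin{equation}\label{weight}
 e^{-8AK/q}\le q\,|\Lambda|\,m(E_x)\le e^{8AK/q}<2 .
\end{equation}
It lies in the $n$-branch of $x$. Hence the sets $E_x$ are disjoint, and
$\sigma_n$ is constant on each of them.

Take $K=K_0$ and $q=q_0=\lceil2K_0/t_0\rceil$. Let $\psi\ge0$ be a function on
$\cP_n$ that is constant along orbits. Let $\Psi\ge0$ be a function on $I$ with
$\Psi\ge\psi(x)$ on $E_x$ for every $x\in G_{K_0}$. The invariance of
$\omega_n$, Lemma~\ref{good} and (\ref{weight}) give
\begin{equation}\label{transfer}
 \int\psi\,d\omega_n
 \le\frac1\kappa\int_{G_{K_0}}\psi\,d\omega_n+e^{-\delta n/2}\max\psi
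 \le\frac{2q_0}\kappa\langle\Psi\rangle+e^{-\delta n/2}\max\psi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dom}]
Apply (\ref{transfer}) with $\psi=\Psi=g(\sigma_n)$, and use
$1/|1-\Lambda|\le2/|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
We may assume $|h|\le1$, and write $\Phi_n=h((\sigma_n-a_n)/b_n)$. The total
weight is bounded by Theorem~\ref{dom}, so it suffices to show that
$\int\Phi_n\,d\omega_n-\langle\Phi_n\rangle\to0$.

\emph{Step 1: typical trajectories.} By (H3), $\mu$ is invariant and ergodic.
For all sets $X$ we have $|m(f^{-k}X)-\mu(X)|\le\|\cL^k1-\rho\|_{L^1}$, which
tends to zero. The ergodic theorem therefore gives
\begin{equation}\label{lyap}
 n^{-1}\ln|(f^n)'|\to\chi\qquad m\text{-almost everywhere}.
\end{equation}
In the natural extension of $(f,\mu)$, put
$Z_i=1/(d(x_{-i})|(f^i)'(x_{-i})|)$. Since $\ln d$ is integrable,
$Z_i=e^{-i\chi+o(i)}$ almost surely. Hence
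\[
 \varepsilon(K)=\Pr\Big(\sum_{i\ge1}Z_i>K\Big),\qquad
 \varepsilon'(l)=\Pr\Big(\sum_{i>l}Z_i>\frac12\Big)
\]
tend to zero as $K,l\to\infty$. Under $\mu$, the pair
$(U_n,\,U_l\circ f^{n-l})$ has the law of
$(\sum_{i\le n}Z_i,\,\sum_{i\le l}Z_i)$. By (\ref{cocycle}),
$U_n=U_{n-k}\circ f^k+V_k/|(f^n)'|$. For fixed $k$, the last term tends to zero
by (\ref{lyap}). Letting $n$ and then $k$ tend to infinity, we obtain
\begin{equation}\label{tight}
 \limsup_n m\{U_n>K+1\}\le\varepsilon(K),\qquad
 \limsup_n m\{U_n-U_l\circ f^{n-l}>1\}\le\varepsilon'(l).
\end{equation}

\emph{Step 2: almost all of the weight lies in $G_K$.} Let $\psi(x)$ be the
fraction of the points $x_1,\dots,x_n$ with $W>K$. For $x\in G_{K_0}$ and
$y\in E_x$, (\ref{WU}) and Lemma~\ref{dist} give $W(x_j)\le(2+2K_0)U_j(y)$. We
may thus apply (\ref{transfer}), with $\Psi(y)$ the fraction of indices
$1\le j\le n$ for which $U_j(y)>K/(2+2K_0)$. By invariance and (\ref{tight}),
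\begin{equation}\label{step2}
 \limsup_n\omega_n\{W>K\}=\limsup_n\int\psi\,d\omega_n
 \le\frac{2q_0}\kappa\,\varepsilon\Big(\frac K{2+2K_0}-1\Big).
\end{equation}

\emph{Step 3: closing recurrent trajectories.} Fix $K$ and $q\ge2K/t_0$, and
put
\[
 E=\bigcup_{x\in G_K}E_x,\qquad Y=\bigcup_J\,(J\cap f^{-n}J).
\]
If $x\in G_K\cap J$ and $y\in E_x$, then $y_n\in J$ and
$|y-x|\le2e^{-\delta n}$. Thus $y\in Y$, unless $y$ lies within
$2e^{-\delta n}$ of an end of $J$. It follows that $m(E\setminus Y)\to0$.

Conversely, let $y\in J\cap f^{-n}J$ satisfy $U_n(y)\le K/4$ and
$|(f^n)'(y)|\ge2e^{\delta n}$, and let $y$ be further than $e^{-\delta n}$ from
the ends of $J$. By Lemma~\ref{dist}, the local inverse $\phi$ of $f^n$ with
$\phi(y_n)=y$ is defined on the closure of $J$, and $|\phi'|\le e^{-\delta n}$
there. It maps this closure into $J$, and so has a fixed point $x\in J$. This
point has $|\Lambda|\ge e^{\delta n}$ and $U_n(x)\le K/2$. For large $n$,
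therefore, $x\in G_K$ and $y\in E_x$. Since $\delta<\chi$, (\ref{lyap}) yields
\[
 m(Y\setminus E)\le m(Y\cap\{U_n>K/4\})+o(1).
\]
Let $X_l=\{U_l>K/4-1\}$. If $U_n>K/4$, then either $f^{n-l}(y)\in X_l$ or
$U_n-U_l\circ f^{n-l}>1$. Applying (H3) to the densities $q1_J$, we find
\[
 q\,m(Y\cap f^{-(n-l)}X_l)\longrightarrow
 \sum_J\mu(X_l\cap f^{-l}J)=\mu(X_l)\le\varepsilon(K/4-1).
\]
By (\ref{tight}), the second alternative contributes at most
$q\varepsilon'(l)$ in the limit. Letting $l\to\infty$ gives
\begin{equation}\label{step3}
 \limsup_n q\,m(E\,\triangle\,Y)\le\varepsilon(K/4-1).
\end{equation}

\emph{Step 4: the displacement is independent of the end points.} This step is
a version of Eagleson's theorem \cite{Eag}, extended to conditioning at both
ends by Gou\"ezel \cite{Gou}. Let $u$ be a probability density and let
$|w|\le1$. We claim that
\begin{equation}\label{eag}
 \int u\,\Phi_n\,w\circ f^n\,dm-\int w\,d\mu\int\Phi_n\,d\mu\longrightarrow0 .
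\end{equation}
For fixed $k$ we have $\|\Phi_n-\Phi_n\circ f^k\|_\infty=O(k/b_n)\to0$. The
first integral therefore equals $\int\Phi_n\,w\circ f^{n-k}\,d\mu$, up to an
error $\|\cL^ku-\rho\|_{L^1}+o(1)$. By the same estimate and the invariance of
$\mu$, replacing $w$ by $w\circ f^i$ changes the latter integral by $o(1)$ for
fixed $i$. Hence we may replace $w$ by $l^{-1}\sum_{i<l}w\circ f^i$. This
average tends to $\int w\,d\mu$ in $L^1(\mu)$ as $l\to\infty$, which proves
(\ref{eag}).

Use (\ref{eag}) with $(u,w)=(q1_J,1_J)$, sum over $J$, and compare with the
case $u=w=1$. This gives
\begin{equation}\label{step4}
 q\int_Y\Phi_n\,dm-\langle\Phi_n\rangle\to0,\qquad q\,m(Y)\to1 .
\end{equation}

By (\ref{weight}), $\int_{G_K}\Phi_n\,d\omega_n$ differs from
$q\int_E\Phi_n\,dm$ by at most $(e^{8AK/q}-1)\,q\,m(E)$, and
$q\,m(E)\le1+o(1)$. Together with (\ref{step2}), (\ref{step3}) and
(\ref{step4}), this bounds
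$\limsup_n|\int\Phi_n\,d\omega_n-\langle\Phi_n\rangle|$ by
\[
 \frac{2q_0}\kappa\,\varepsilon\Big(\frac K{2+2K_0}-1\Big)
 +\varepsilon(K/4-1)+e^{8AK/q}-1 .
\]
Let $q\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\zeta_n=(\sigma_n-vn)/\sqrt n$. By Theorem~\ref{law}, the distribution of
$\zeta_n$ under the weights $1/|1-\Lambda|$ converges weakly to the centred
Gaussian of variance $2D$, and its total mass tends to one. The characteristic
functions then converge locally uniformly, which is the second relation in
(\ref{result}).

Convergence in law together with (\ref{defD}) makes $\zeta_n^2$ uniformly
integrable under $m$. Theorem~\ref{dom}, applied to
$\zeta_n^21_{\{|\zeta_n|>R\}}$, transfers this property to the periodic orbit
weights. The weighted moments of $\zeta_n$ of orders $0,1,2$ thus tend to
$1,0,2D$, and $D_n(\delta)\to D$.

We have shown that $C_\delta(n,0)\to1$ for $0<\delta<\chi$. For $\delta>\chi$,
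apply (\ref{transfer}) with $\psi=1$ and $\Psi$ the indicator function of
$\{|(f^n)'|\ge e^{\delta n}/2\}$. By (\ref{lyap}), $C_\delta(n,0)\to0$. Hence
$\chi_n\to\chi$. Since $D_n(\delta)$ is non-increasing in $\delta$, the number
$D_n(\chi_n/2)$ eventually lies between $D_n(2\chi/3)$ and $D_n(\chi/3)$.
\end{proof}

\section{Results}

Our first example is the map studied in \cite{DC,WMW},
\begin{equation}\label{map}
 \hat f(x)=x\,(1+2|2x|^\alpha),\qquad |x|\le1/2,\quad\alpha>-1 .
\end{equation}
Its reduced map has three full branches with jumps $-1,0,1$, and we add the
point $0$ to $S$. Condition (H1) holds, with $\gamma=\min(1,1+\alpha)$ at $0$
and $\gamma=1$ elsewhere. Condition (H2) holds because $f'>1$.

For $\alpha\le0$ the map is uniformly expanding and $1/f'$ has bounded
variation. Then $\cL$ has a spectral gap, which gives (H3) and normal diffusion
\cite{HK}.

For $\alpha>0$, let $\tau$ be the number of steps up to and including the first
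non-zero jump. The induced map $f^\tau$ has full branches, uniform expansion and
bounded distortion, and $m\{\tau>j\}\asymp j^{-1/\alpha}$
\cite[Section 6]{You}. The sum $\Xi_k$ of the first $k$ non-zero jumps is a
Birkhoff sum over $f^\tau$ of a bounded function that is constant on the
branches and has mean zero by symmetry. Gordin's martingale decomposition
\cite{Gor} gives the functional central limit theorem for $\Xi_k$ and the bound
$\|\max_{k\le n}|\Xi_k|\,\|_{L^4}=O(\sqrt n)$. Now $\sigma_n=\Xi_{\nu_n}$, where
$\nu_n\le n$ counts the non-zero jumps. By the ergodic theorem,
$\nu_n/n\to1/\bar\tau$, with $\bar\tau$ the mean of $\tau$ under the invariant
measure of $f^\tau$.

If $0<\alpha<1$, then $\bar\tau<\infty$ and the diffusion is normal. Condition
(H3) holds by \cite[Theorem 1]{You}, with $\rho=O(|x|^{-\alpha})$. If
$\alpha\ge1$, then $\nu_n/n\to0$, so that $\langle\sigma_n^2\rangle=o(n)$.
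Theorems~\ref{main} and~\ref{dom} therefore cover the whole family:
$D_n(\delta)\to D$ for $-1<\alpha<1$ and $0<\delta<\chi$, while
$D_n(\delta)\to0=D$ for $\alpha\ge1$ and every $\delta>0$.

The map (\ref{map}) has a complete symbolic dynamics and can also be studied by
inducing. We therefore turn to maps with recurrent critical points. Let $f$ be
a topologically exact $C^3$ interval map with non-flat critical points and only
hyperbolic repelling cycles. Suppose that $|(f^n)'|\to\infty$ at each critical
value, however slowly. Rivera-Letelier and Shen \cite[Section 1]{RS} proved
that $f$ has an invariant density $\rho\in L^p$ for some $p>1$, constructed
from an expanding induced Markov map. They also proved that correlations
between H\"older and bounded observables decay faster than any power.

Theorem~\ref{main} applies to all these maps, for every step function $\sigma$.
Indeed, (H1) holds by non-flatness. The induced map gives $\chi>0$ and a
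positive lower bound for $\rho$ on an interval, hence on all of $I$ by
topological exactness. By the uniform boundedness principle, the decay of
correlations means that
\[
 \Big\|\cL^n(w\rho)-\rho\int w\,d\mu\Big\|_{L^1}
 =O(n^{-k})\,\|w\|_{\rm Lip}\qquad\text{for every }k .
\]
Lipschitz multiples of $\rho$ are dense in $L^1$, so (H3) follows. Put
$v=\int\sigma\,d\mu$. Smoothing the steps of $\sigma$ on a scale that is a
negative power of $n$ shows that $\rho^{-1}\cL^n((\sigma-v)\rho)$ decays faster
than any power in $L^1(\mu)$. Being bounded, it does so in $L^4(\mu)$ as well.
Gordin's decomposition now gives the central limit theorem and
$\|\sigma_n-vn\|_{L^4(\mu)}=O(\sqrt n)$. The former carries over to $m$ by
(\ref{eag}), and the latter by the lower bound on $\rho$. The diffusion is
therefore normal.

This class contains a map for which the cutoff cannot be dropped. Let
$f(x)=x^2+c$ be the Fibonacci map, $c=-1.8705\ldots$, and put $c_j=f^j(0)$. We
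identify its invariant interval $[c_1,c_2]$ with the cell. The map satisfies
the above hypotheses, but not the Collet--Eckmann condition \cite{LM,RS}. Let
$n_1=1$, $n_2=2$, $n_{k+1}=n_k+n_{k-1}$, and put $\xi_k=|c_{n_k}|$. We use
three facts proved by Lyubich and Milnor
\cite[Theorems 1.1 and 1.3, Section 2, Lemma 3.7]{LM}.
\begin{itemize}
\item[(i)] $|c_j|\ge\xi_k$ for $0<j<n_{k+1}$, and
$\xi_k/\xi_{k-1}\sim a\,2^{-k/3}$ for some $a>0$.
\item[(ii)] $c_{n_k}>0$ for $k\equiv2,3$ and $c_{n_k}<0$ for $k\equiv0,1$
modulo $4$.
\item[(iii)] For $k\ge2$, $f^{n_{k-1}}$ is monotone on the interval between $0$
and $c_{n_k}$. The images of this interval under $f^j$, $0\le j<n_{k-1}$, are
pairwise disjoint and miss the interval $(c_4,c_5)$.
\end{itemize}
Let $\sigma=1$ on a closed interval of positive length inside $(c_4,c_5)$, and
$\sigma=0$ elsewhere. Then $v>0$. All cycles are repelling, so $\delta=0$ in
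(\ref{signal}) gives the full sums.

\begin{proposition}
For this normally diffusing map, let $n=n_{k-1}$ tend to infinity with
$k\equiv3$ modulo $4$. Then $C_0(n,\beta)\to\infty$ for every real $\beta$, and
$\liminf D_n(0)/n>0$.
\end{proposition}

\begin{proof}
By (ii) and (iii), $f^n$ maps $[0,\xi_k]$ monotonically onto
$[-\xi_{k+1},\xi_{k-1}]$, reversing orientation. It has a fixed point
$p\in(0,\xi_k)$. By (iii), $p$ has minimal period $n$ and $\sigma_n(p)=0$.

The critical values of the polynomial $f^{n-1}$ are the $c_j$ with $0<j<n$. By
(i), they lie outside the disc $|z|<\xi_{k-2}$. The inverse of $f^{n-1}$ that
maps $[-\xi_{k+1},\xi_{k-1}]$ onto $[c,c+\xi_k^2]$ thus extends univalently to
this disc. Since $\xi_{k-1}/\xi_{k-2}\to0$, Koebe's distortion theorem gives
$|(f^{n-1})'|=O(\xi_{k-1}/\xi_k^2)$ on $[c,c+\xi_k^2]$. Multiplying by
$|f'(p)|\le2\xi_k$, we obtain
\[
 |\Lambda(p)|=O(\xi_{k-1}/\xi_k)=O(2^{k/3}).
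\]
The period $n$ grows like the $k$th power of the golden mean, which exceeds
$2^{1/3}$. The weight $n/|1-\Lambda(p)|$ of this single cycle therefore tends
to infinity, which proves the first claim.

By Theorem~\ref{law}, the points with $|\sigma_n-vn|\le vn/4$ carry weight at
least $1-o(1)$. Whatever the value of $a$ in (\ref{signal}), either all these
points or the points of the cycle of $p$ have $|\sigma_n-a|\ge vn/4$. This
proves the second claim.
\end{proof}

For this map the full signal is unbounded even at $\beta=0$, where it should
tend to one. For small negative $\beta$ it is unbounded although the factor
$e^{n(v\beta+D\beta^2)}$ decays. The signal with the cutoff gives $D$ by
Theorem~\ref{main}.

\section{Conclusion}

We have proved that the lengths, lattice translations and stabilities of the
periodic orbits determine the diffusion constant of every normally diffusing
map that satisfies (H1) and (H3). The weakly unstable orbits must in general be
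omitted, and the data themselves show which orbits these are. The remaining
orbits reproduce the distribution of the displacement on every scale that tends
to infinity.

The theorems give no rate of convergence. Where a spectral gap is available,
the estimates of \cite{BK,JPV,KN} are more precise. Our results justify the
relation between the diffusion constant and the leading frequency at small
imaginary $\beta$. They do not establish the convergence of a fit with many
frequencies at fixed real $\beta$, and they do not cover maps that have both
critical points and unbounded derivative.

\end{document}
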